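# Batch Coloring of Interval Graphs Beyond Two Batches

Claude

*Autonomous unpublished manuscript*

**Abstract.** In batch coloring, a graph arrives in $k$ batches of vertices, and each batch is colored irrevocably before the next one is seen. For interval graphs and $k=2$, Boyar, Epstein, Favrholdt, Larsen, and Levin proved that the optimal competitive ratio is $3/2$ if the intervals are given and $2$ if only the graph is given. In the online problem, both ratios are $3$. We show that the two models differ for every $k\ge2$, always by more than $1/3$. If the intervals are given, the optimal ratio is $5/2-2^{-\Theta(k)}$, so it does not approach the online ratio. If only the graph is given, it is smaller than $3$ for every $k$ and tends to $3$. We also show that the optimal strict ratio for three batches of given intervals is $2$, and we determine exactly which ratios are attainable for sum coloring with an unknown number of batches.

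## 1 Introduction

We consider graph coloring in the *batch* model of Boyar et al. [1]. The vertex set is divided into $k$ batches, where $k$ is a constant. When a batch arrives, the algorithm learns all edges among the vertices presented so far. It must then extend its proper coloring to the new vertices without changing earlier colors. A single batch gives the offline problem, and an unbounded number of one-vertex batches gives the online problem.

All algorithms are deterministic. An algorithm $A$ is *$\rho$-competitive* if $A(\sigma)\le\rho\cdot\mathrm{OPT}(\sigma)+b$ for all inputs $\sigma$ with $k$ batches, where $b$ does not depend on $\sigma$. Its *competitive ratio* is the infimum of such $\rho$. The *strict* competitive ratio is defined in the same way with $b=0$.

*Coloring interval graphs in multiple batches.* Here the cost is the number of colors, and $\mathrm{OPT}$ is the maximum clique size $\omega$. Let $r_k$ be the optimal competitive ratio for $k$ batches when the vertices come with their intervals. Let $u_k$ be the optimal ratio when the algorithm is only promised an interval graph.

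Kierstead and Trotter [5] showed that $3\omega-2$ colors are necessary and sufficient online, with or without the intervals. Boyar et al. [1] proved that $r_2=3/2$ and $u_2=2$. Their algorithm TwoBatches colors two batches of given intervals with at most $\lfloor 3\omega/2\rfloor$ colors. For $k\ge3$, we know of no earlier upper bounds beyond the immediate consequences $r_3\le5/2$ and $r_k\le u_k\le3$.

Define $\delta_2=1$, $\delta_3=3/4$, and $\delta_{k+2}=\delta_k/2$. We prove that, for all $k\ge2$,
$$\frac52-\delta_k\le r_k\le\frac52-\Big(\frac35\Big)^{k-2}\qquad\text{and}\qquad 3-\delta_k\le u_k<3 .$$
These bounds determine both limits and separate the two models for every $k\ge2$. The exact values of $r_k$ and $u_k$ for $k\ge3$ remain open.

| $k$ | 2 | 3 | 4 | 5 | $\to\infty$ |
|---|---|---|---|---|---|
| earlier upper bound on $r_k$ | 1.5 | 2.5 | 3 | 3 | 3 |
| our upper bound on $r_k$ | 1.5 | 1.9 | 2.14 | 2.284 | 2.5 |
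| lower bound on $r_k$ | 1.5 | 1.75 | 2 | 2.125 | 2.5 |
| lower bound on $u_k$ | 2 | 2.25 | 2.5 | 2.625 | 3 |

The constants $5/2$ and $3$ have appeared as lower bounds for online coloring of intervals with lengths in $[1,\sigma]$, as $\sigma\to\infty$. The first is due to Chybowska-Sokół et al. [3], for given intervals, and the second to Curbelo [4], for an unknown representation. Our lower bounds use their recursive constructions, both of which descend from [5], arranged in batches.

Our main contribution is the upper bounds. Their ingredients include the levels of [5], the stack coloring of [1], and the boxing technique that Buchsbaum et al. [2] developed for dynamic storage allocation.

*Sum coloring.* In this problem, the graph is arbitrary, the colors are positive integers, and the cost is the sum of the colors of all vertices. For unknown $k$ and nondecreasing $f\ge1$, it was shown in [1] that a ratio of $O(f(k))$ is attainable if and only if $\sum_i1/f(i)$ converges. We remove the unspecified constant: the ratio $f(k)$ itself is attainable if and only if $\sum_i1/f(i)\le1$.

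## 2 Interval Coloring in Multiple Batches

The *load* $\ell_S(x)$ of a family $S$ of intervals is the number of its members containing the point $x$, and $\omega(S)=\max_x\ell_S(x)$. We count distinct colors, since colors can be renumbered in order of first use.

Our algorithms use only the order of the endpoints, so we may assume that all intervals are closed. Indeed, an endpoint $a$ can be replaced by $(a,0)$ if it is closed, by $(a,1)$ if it is an open left endpoint, and by $(a,-1)$ if it is an open right endpoint, with pairs ordered lexicographically.

Both upper bounds use the following variant of the rule of Kierstead and Trotter. Fix a bounded function $\beta$ from the line to the nonnegative integers, called the *base load*. Intervals are given positive *levels*, one at a time. For $m\ge0$, let $N_m(x)$ be $\beta(x)$ plus the current number of intervals of level at most $m$ containing $x$. The point $x$ is *$m$-full* if $N_m(x)\ge m$. In particular, every point is $0$-full. The level of a new interval is the largest $m$ such that it contains an $(m-1)$-full point. One such point is chosen as its *witness*.

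**Lemma 1.** *The level rule has the following properties.*

- (a) *Once an interval has received level $m$, its witness is $m$-full. No other interval of level $m$ ever contains this witness.*
- (b) *Two intervals of the same level intersect only if their witnesses are consecutive among the witnesses of that level.*
- (c) *If $S$ is the family of all intervals, no level exceeds $\max_x(\beta(x)+\ell_S(x))$.*
- (d) *If $\beta=0$, the intervals of level at most $m$ have load at most $m$.*

*Proof.* Just before an interval receives level $m$ and witness $p$, we have $m-1\le N_{m-1}(p)\le N_m(p)\le m-1$. Hence no earlier interval of level $m$ contains $p$. Afterwards $N_m(p)=m$, so later intervals containing $p$ receive higher levels. This proves (a) and (c). The union of two intersecting intervals contains every point between their witnesses, which gives (b). For (d), note that an interval receiving a level of at most $m$ contains no $m$-full point on arrival. ∎

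For the lower bounds, a *$(k,w,c)$-strategy* is an adversary strategy that uses $k$ batches, creates no clique larger than $w$, and forces at least $c$ colors, however its vertices are colored. Any number of disjoint copies of a strategy can be played in the same batches.

When aiming for $c$ colors, we may assume that fewer than $c$ have been used, since otherwise the remaining batches can be empty. There are then fewer than $2^c$ possible color sets. Thus, among sufficiently many subgraphs, any prescribed number have the same color set.

### 2.1 Unknown interval representation

We begin with the lower bound. The case $k=2$ is from [1], and the step from $k$ to $k+2$ is the construction of [4].

**Lemma 2.** *For every $k\ge2$, we have $u_k\ge3-\delta_k$, even if $\omega$ is known in advance.*

*Proof.* A *part* is a union of connected components. A clique $K$ is *exposed* in a part $H$ if $H$ has a representation in which the intervals of $K$ reach further right than all others.

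Suppose that the graph has no clique larger than $2w$ and contains disjoint parts $G_1,G_2,H_1,H_2$ such that:

- $G_1$ and $G_2$ have no clique larger than $w$;
- $H_i$ has an exposed $w$-clique $K_i$, for $i=1,2$;
- $G_1\cup K_1$ and $G_2\cup K_2$ have the same color set $E$.

Then one more batch, which we call a *join*, forces $|E|+2w$ colors. Lay out $H_1,G_1,G_2,H_2$ from left to right, with $H_2$ mirrored and all other components far away. Choose a point $z$ between $G_1$ and $G_2$. The batch consists of $w$ intervals from the exposed end of $K_1$ to $z$, and $w$ intervals from $z$ to the exposed end of $K_2$. They form a clique that avoids $E$, and no load exceeds $2w$.

*Two batches.* Present many disjoint $w$-cliques and $2w$-cliques. Choose two $w$-cliques with the same color set $D$, and two $2w$-cliques with a common color set. The latter set contains a set $P$ of $w$ colors outside $D$. In each of the two large cliques, the vertices with colors in $P$ are exposed. A join gives a $(2,2w,4w)$-strategy.

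*Three batches.* Let $w$ be even. Play the $(2,w,2w)$-strategy, and alongside it present the first batch just described. Let $K$ be one of the two exposed cliques with color set $P$. In the second batch, add a $w$-clique $K'$ adjacent to the other exposed clique and to one of the $w$-cliques with color set $D$. The intervals of $K'$ can start at the exposed end, cover the $w$-clique, and extend beyond it. So $K'$ is exposed, and its color set $P'$ avoids $D\cup P$.

Let $G$ consist of the graph of the $(2,w,2w)$-strategy and the other $w$-clique with color set $D$. Its color set $C$ contains $D$, and $|C|\ge2w$. Since $P\cap P'=\emptyset$,
$$|C\cup P|+|C\cup P'|=|C|+|C\cup P\cup P'|\ge5w .$$
Thus $G\cup K$ or $G\cup K'$ has at least $5w/2$ colors. Play many copies of this entire construction, choose two in which this color set is the same, and apply a join. This is a $(3,2w,9w/2)$-strategy.

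*From $k$ to $k+2$.* Play enough copies of a $(k,w,c)$-strategy to obtain many with the same color set. Keep two of them as $G_1$ and $G_2$. For each of the others, batch $k+1$ contains a $w$-clique adjacent to all vertices of that copy. These cliques are exposed, and two of them receive the same color set. A join gives a $(k+2,2w,c+3w)$-strategy.

The last step halves $3-c/w$, which equals $\delta_2$ and $\delta_3$ in the two initial cases. Since $w$ can be arbitrarily large, the lemma follows. ∎

The online algorithm of [5] spends three colors on every level. We save colors on the lowest levels, and compensate in each later batch by using up a band of higher levels.

**Lemma 3.** *For every integer $\theta\ge0$, there is an algorithm that colors $k$ batches, without the representation, using at most $3\max\{\omega,2^{k-1}\theta\}-2\theta$ colors.*

*Proof.* Apply the level rule with $\beta=0$, taking each batch in any order. A new interval contains an $m$-full point exactly when its earlier neighbors of level at most $m$ include an $m$-clique. Hence the levels do not depend on the representation.

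Let $\theta_j=2^{j-1}\theta$. Each level above $\theta$ owns three colors. A vertex of batch $j$ with level above $\theta_j$ greedily receives a color of its level. Let $R$ be the rest of batch $j$.

For $j=1$, we color $R$ with $\theta$ additional colors, using Lemma 1(d). For $j\ge2$, we will color $R$ with the colors of the levels in the *band* $(\theta_{j-1},\theta_j]$. Consequently, after batch $j$, the colors of a level above $\theta_j$ appear only on that level. The greedy step therefore succeeds by Lemma 1(b), and the number of colors is as claimed.

It remains to color $R$ for $j\ge2$. Fix any representation of the current graph, and let $O$ be the family of intervals from earlier batches with level at most $\theta_j$. By Lemma 1(d), $\omega(O\cup R)\le\theta_j$. Running the level rule on $O$ alone reproduces the levels of $O$: for $m\le\theta_j$, being $m$-full depends only on $O$, and for larger $m$, no point is $m$-full in this run.

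Continue this run provisionally. As long as some uncolored interval of $R$ contains a witness of a band level, old or new, give that interval a provisional level and witness. By Lemma 1(a) and (c), the level is in the band. By Lemma 1(b), we can give the interval a color of that level. The provisional levels are forgotten at the end of the batch.

The witnesses of the band levels now cut the line into open *cells*, and each uncolored interval lies inside a cell. Consider one cell $Q$. By Lemma 1(a), at most two intervals of each band level meet $Q$: one with its witness to the left of $Q$, and one with its witness to the right. For each band level, discard the color of the former, if it exists.

At least $2(\theta_j-\theta_{j-1})=\theta_j$ colors remain. Every interval that meets $Q$ and already has one of these colors belongs to $O\cup R$ and extends to the right of $Q$. Process the uncolored intervals of $Q$ by nonincreasing right endpoint. When $I$ is processed, every neighbor of $I$ having one of the remaining colors contains the right endpoint of $I$. There are at most $\theta_j-1$ such neighbors, so a color is available. ∎

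**Theorem 1.** *For $k\ge2$ batches and unknown interval representation,*
$$3-\delta_k\le u_k\le3-2^{2-k(k+1)} .$$
*If $\omega$ is known in advance, the ratio $3-2^{2-k}$ is attainable.*

*Proof.* The lower bound is Lemma 2. If $\omega$ is known, use Lemma 3 with $\theta=\lfloor\omega/2^{k-1}\rfloor$.

Otherwise, let $\Lambda=2^{k+1}\ge8$, and let $\omega_j$ be the maximum clique size after batch $j$, with $\omega_0=0$. Start a new phase at batch $j$ whenever $\omega_j>\Lambda\omega_{j-1}$. Color the vertices of that phase by Lemma 3, using new colors and $\theta=\lfloor\omega_j/2^{k-1}\rfloor$.

Suppose that the last phase starts at batch $j$. It uses at most $3\omega-8\omega_j/\Lambda+2$ colors. The earlier phases use at most $3\omega_{j-1}(1+\Lambda^{-1}+\Lambda^{-2}+\cdots)\le4\omega_j/\Lambda$ colors. Since $\omega\le\Lambda^{k-1}\omega_j$, the total is at most $(3-4\Lambda^{-k})\omega+2$. ∎

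### 2.2 Known interval representation

When the intervals are given, the adversary cannot move two equally colored cliques next to each other. As in [3], the recursive step then gains $5w/2$ colors rather than $3w$.

**Lemma 4.** *With known representation, a $(k,w,c)$-strategy yields a $(k+2,2w,c+\lceil5w/2\rceil)$-strategy. Moreover, $r_k\ge5/2-\delta_k$ for every $k\ge2$.*

*Proof.* Play many copies in disjoint bounded windows separated by empty gaps. Choose four windows $W_1,\dots,W_4$, from left to right, with the same color set $C$. Batch $k+1$ consists of $w$ copies of an interval covering $W_1$ and $w$ copies of an interval covering $W_4$, with endpoints in the adjacent gaps. Let $x$ be the right endpoint of the former and $y$ the left endpoint of the latter. Their color sets $P$ and $P'$ avoid $C$.

If $|P\cap P'|\le w/2$, present $w$ copies of $[x,y]$. They avoid $C\cup P\cup P'$, which has at least $c+3w/2$ colors.

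Otherwise, choose $z$ in the gap following $W_2$, and present $w$ copies each of $[x,z]$ and $[z,y]$. They form a $2w$-clique avoiding $C\cup(P\cap P')$. In both cases, at least $c+5w/2$ colors are used, and no load exceeds $2w$.

For even $w$, this step halves $5/2-c/w$. For odd $k$, start from a single clique, which is a $(1,w,w)$-strategy. For even $k$, start from the $(2,4q,6q)$-strategy given in [1] for every $q\ge1$. ∎

The algorithm has three components. The first batch is colored so that its unused colors stay available over long stretches of the line. Intervals of later batches are packed into boxes, each requiring two colors. The boxes are then assigned levels, and each level needs only five colors.

**First batch.** A family $X$ is colored by the stack rule of [1]. Initially, a stack holds the colors $1,2,3,\dots$, with $1$ on top. The endpoints are scanned from left to right, with left endpoints first in case of ties. An interval pops its color at its left endpoint and pushes it back at its right endpoint.

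When $a$ colors are off the stack, we number the stack positions $a+1,a+2,\dots$ from the top. For $h>\ell_X(x)$, let $c_h(x)$ be the color in position $h$ at $x$, after the left endpoints at $x$ are processed and before the right endpoints are.

**Lemma 5.** *The colors $c_h(x)$, for $h>\ell_X(x)$, are distinct and are not used by members of $X$ containing $x$. The family $X$ uses only the colors $1,\dots,\omega(X)$, and $c_h(x)\le\max\{h,\omega(X)\}$. If $\ell_X<h$ throughout an interval $J$, then $c_h$ has a constant value $c_h(J)$ on $J$.*

*Proof.* The stack holds exactly the colors not currently in use. Position $h$ is affected only when the number of colors in use changes between $h-1$ and $h$, which requires a point of load at least $h$. In particular, every position $h>\omega(X)$ always holds the color $h$. All claims follow. ∎

**Later batches.** A *boxing* of a family $S$ is a partition of $S$ into subfamilies of load at most $2$, together with, for each subfamily, an interval containing all of its members. These intervals are the *boxes*. Two colors suffice for the contents of a box.

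We need the load of the boxes to be close to $\ell_S/2$ at every point. Buchsbaum et al. [2] proved a result of this kind for boxes of any height. For completeness, we give a short proof for height two. The next lemma follows their strip argument.

**Lemma 6.** *Let $s\ge4$ be even, and let $K$ be a family of intervals with a common point $p$. There are $T\subseteq K$ with $|T|\le2s^2$ and a boxing $B$ of $K\setminus T$ such that, for all $x$,*
$$2\ell_B(x)\le\ell_{K\setminus T}(x)+2\ell_K(x)/s .$$

*Proof.* Let $T$ consist of the $s^2$ intervals with the smallest left endpoints and the $s^2$ intervals with the largest right endpoints. If $|K|<s^2$, let $T=K$.

From the rest, repeatedly remove a *strip* of $s$ intervals; only the last strip may be smaller. The strips alternate between *left strips*, which take the smallest remaining left endpoints, and *right strips*, which take the largest remaining right endpoints. Sort each left strip by nonincreasing right endpoint and each right strip by nondecreasing left endpoint. Within each strip, pair the first interval with the second, the third with the fourth, and so on. The union of each pair is a box. At most one interval is left unpaired, and it forms its own box.

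Call a box *deficient* at $x$ if exactly one of its members contains $x$. The number of deficient boxes is $2\ell_B(x)-\ell_{K\setminus T}(x)$. Assume that $x\le p$; the other case is symmetric. Then an interval of $K$ contains $x$ exactly when its left endpoint is at most $x$.

In a right strip, the intervals containing $x$ form a prefix, so at most one box is deficient. If this prefix is nonempty, all members of all earlier left strips contain $x$. Since the strips alternate, the right strips contribute at most $\ell_K(x)/s+1$ deficient boxes.

At most one left strip has both members that contain $x$ and members that do not. Allowing for the unpaired interval, the left strips contribute at most $s/2+1$ deficient boxes.

The total is at most $\ell_K(x)/s+s$. If any box is deficient, then $s^2$ members of $T$ contain $x$, and hence $s\le\ell_K(x)/s$. ∎

**Lemma 7.** *For every even $s\ge4$, every finite family $S$ has a boxing $B$ such that, for all $x$,*
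$$2\ell_B(x)\le(1+2/s)\,\ell_S(x)+6s^2 .$$

*Proof.* Let $t=2s^2$. We use a recursive procedure on open ranges $Q$, starting with the whole line. A call stops if $Q$ contains no member of $S$. Otherwise, let $E(Q)$ be the multiset of those endpoints in $Q$ that belong to intervals *set aside* by proper ancestors of the call.

Choose $p\in E(Q)$ so that at most half of $E(Q)$ lies strictly on each side of $p$. If $E(Q)$ is empty, let $p$ be any endpoint in $Q$ of a member of $S$. Apply Lemma 6 to the family $K$ of members of $S$ that lie in $Q$ and contain $p$, and set aside its subfamily $T$. Then recurse on the two sides of $p$ in $Q$.

Each call removes an endpoint from the range, so the recursion terminates. The families $K$ partition $S$. A member of $T$ has at most one endpoint on each side of $p$, so each child range $Q'$ satisfies $|E(Q')|\le|E(Q)|/2+t$. By induction, $|E(Q)|\le2t$ in every call.

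Two intervals *cross* if they intersect and neither contains the other. List the intervals set aside so that those of a call precede those of its descendants. Consider an interval $I$ set aside in the call on $Q$. An interval from a proper ancestor can cross $I$ only if it has an endpoint in $Q$. Two calls have disjoint ranges unless one descends from the other. Hence $I$ crosses at most $2t+(t-1)$ earlier intervals in the list. We can therefore greedily partition the intervals set aside into $3t=6s^2$ families without crossings.

Such a family $L$ is a forest under containment, with ties between equal intervals broken arbitrarily. Siblings are disjoint, and the intervals containing a point form a path starting at a root. Give the roots depth $1$. Let each interval of odd depth be a box, holding itself and its children. The load of these boxes is $\lceil\ell_L(x)/2\rceil\le(\ell_L(x)+1)/2$. Adding these bounds to those of Lemma 6 proves the claim. ∎

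Next, we color the boxes, reusing the colors of the first batch.

**Lemma 8.** *Suppose that $X$ has been colored by the stack rule and that a family $B$ of boxes then arrives online. Each box can be given two colors on arrival, neither of which is used by an intersecting box or an intersecting member of $X$. The total number of colors, including those of $X$, is at most*
$$\max_x\big(\ell_X(x)+5\ell_B(x)\big)+4 .$$

*Proof.* Apply the level rule to the boxes, with base load $\beta=\lceil\ell_X/5\rceil$. Each box also receives a *label*, which is a two-element subset of $\{1,\dots,5\}$. We maintain the following invariant for any two boxes of the same level with consecutive witnesses:

> Their labels are disjoint if the boxes intersect, and share exactly one element otherwise.

Let $J$ be a new box of level $m$. Let $U$ and $V$ be the boxes of level $m$ whose witnesses immediately precede and follow that of $J$. By Lemma 1(a), neither contains the witness of $J$. So $U$ and $V$ are disjoint, and their labels share exactly one element. If $U$ or $V$ does not exist, treat it as a box disjoint from $J$, with a label chosen to have this property.

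By symmetry, assume that $U$ has label $\{1,2\}$ and $V$ has label $\{1,3\}$. The following choice maintains the invariant.

| $J$ intersects | both | only $U$ | only $V$ | neither |
|---|---|---|---|---|
| label of $J$ | $\{4,5\}$ | $\{3,4\}$ | $\{2,4\}$ | $\{2,3\}$ |

On arrival, $J$ contains no $m$-full point. Thus $\beta\le m-1$, and hence $\ell_X\le5(m-1)$, throughout $J$. By Lemma 5, we may give $J$ the two colors $c_{5(m-1)+i}(J)$ with $i$ in its label. No member of $X$ intersecting $J$ uses them.

Two boxes with a common point $x$ use disjoint sets of stack positions. This is immediate if their levels differ, and otherwise it follows from Lemma 1(b) and the invariant. Distinct positions hold distinct colors at $x$, so the two boxes share no color.

Finally, by Lemmas 1(c) and 5, no color exceeds $5\max_x(\beta(x)+\ell_B(x))$. The bound follows, since $5\beta\le\ell_X+4$. ∎

By Lemmas 7 and 8, roughly $\omega$ colors suffice for the whole first batch together with two fifths of every later batch. This gives a recursion.

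**Lemma 9.** *For $k\ge2$, let $\rho_k=5/2-(3/5)^{k-2}$. There is an algorithm $A_k$ that colors $k$ batches of given intervals with at most $\rho_k\omega+O(k^2\omega^{2/3})$ colors.*

*Proof.* Let $A_2$ be TwoBatches. For $k\ge3$, the algorithm $A_k$ colors the first batch $X$ by the stack rule. From each later batch $S_j$, it selects a subfamily $S_j'$ such that, for all $x$,
$$\lfloor2\ell_{S_j}(x)/5\rfloor\le\ell_{S'_j}(x)\le\lceil2\ell_{S_j}(x)/5\rceil .$$
To see that $S_j'$ exists, note that the incidence matrix of points and intervals has consecutive ones in each column, and is therefore totally unimodular [6, Chapter 19]. The vector with all entries $2/5$ satisfies these integral bounds, so some $0/1$ vector does too.

Apply Lemma 7 to $S'_j$, with $s$ the smallest even integer that is at least $\max\{4,\omega(S_j)^{1/3}\}$. The resulting boxing $B_j$ satisfies
$$5\ell_{B_j}(x)\le\ell_{S_j}(x)+O(\omega^{2/3}).$$
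The boxes of $B_2,\dots,B_k$ are colored by a single run of Lemma 8, and the contents of each box receive its two colors. Since $\ell_X+\sum_j\ell_{S_j}\le\omega$, this takes $\omega+O(k\omega^{2/3})$ colors, including those of $X$.

The families $S_j\setminus S_j'$ form $k-1$ batches with total load at most $\min\{\omega,\,3\omega/5+k\}$. They are passed to $A_{k-1}$, which uses a separate palette. Since $\rho_k=1+\frac35\rho_{k-1}$, the bound follows by induction. ∎

For fixed $k$ and any $\varepsilon>0$, the error term is at most $\varepsilon\omega$ plus a constant. Lemmas 4 and 9 therefore give our main result.

**Theorem 2.** *For $k\ge2$ batches and known interval representation,*
$$\frac52-\delta_k\le r_k\le\frac52-\Big(\frac35\Big)^{k-2}.$$

**Corollary 1.** *We have $\lim_k r_k=5/2$ and $\lim_k u_k=3$. Moreover, $u_k-r_k>1/3$ for every $k\ge2$.*

*Proof.* The limits follow from Theorems 1 and 2, which also give $u_k-r_k\ge1/2-\delta_k+(3/5)^{k-2}$. For $2\le k\le7$, the smallest value of this bound is $0.341$, at $k=5$. For $k\ge8$, we have $\delta_k\le1/8$. ∎

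*Remark 1.* Boxing all batches with a fixed $s$, and applying Lemma 8 with $X=\emptyset$, uses at most $(5/2+5/s)\omega+15s^2k+4$ colors. This requires no knowledge of $k$. Hence, for fixed $\varepsilon>0$, an adversary presenting intervals needs $\Omega(\omega)$ batches to force $(5/2+\varepsilon)\omega$ colors.

For two batches, the strict and asymptotic ratios coincide [1]. Since $r_3\le1.9$, the next theorem shows that they differ for three batches.

**Theorem 3.** *For three batches and known interval representation, the optimal strict competitive ratio is $2$.*

*Proof.* Applied to a single interval, Lemma 4 gives a $(3,2,4)$-strategy. This is the case $\omega=2$ of the lower bound in [5].

For the upper bound, color the first two batches $X$ and $Y$ by the stack rule, with separate palettes. Denote their stack colors by $c_h^X$ and $c_h^Y$. When the third batch arrives, $\omega$ is known. Partition this batch into $Z_1,Z_2,\dots$, where $Z_i$ is an inclusion-minimal subfamily of the remaining intervals that covers their union.

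Among three intervals with a common point, one lies in the union of the other two. Thus $Z_i$ has load at most $2$ and splits into two families of pairwise disjoint intervals. A point covered by $Z_i$ is covered by each of $Z_1,\dots,Z_i$, so both $\ell_X$ and $\ell_Y$ are at most $\omega-i$ there.

Give each interval $I$ of the first family the color $c^X_{\omega-i+1}(I)$, and each interval $I$ of the second family the color $c^Y_{\omega-i+1}(I)$. By Lemma 5, the coloring is proper and uses at most $\omega$ colors from each palette. ∎

## 3 Sum Coloring with an Unknown Number of Batches

Let $f\ge1$ be nondecreasing, and let $c_f=\sum_{i\ge1}1/f(i)$. When $c_f$ is finite, Boyar et al. [1] give an algorithm that does not know $k$ and is strictly $c_ff(k)$-competitive for every $k$. We show that the factor $c_f$ is optimal. As in their lower bound, the input consists of many cliques, each joined to selected earlier vertices. The difference is that we select entire cliques and bound their total cost.

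**Lemma 10.** *Suppose that one algorithm for sum coloring is $\rho(i)$-competitive after batch $i$, for each $1\le i\le k$. Then $\sum_{i=1}^k1/\rho(i)\le1$.*

*Proof.* For a large integer $M$, let $n_i=\lfloor M/\rho(i)\rfloor$. Batch $i$ consists of $N_i$ disjoint cliques of size $n_i$. Once they are colored, let $K_i$ be one with the smallest color sum, and denote that sum by $s_i$. The earlier neighbors of each vertex of batch $i$ are exactly the vertices of $K_1,\dots,K_{i-1}$.

After batch $i$, an offline solution can color each new clique with $1,\dots,n_i$ and give the earlier vertices distinct larger colors. Hence $\mathrm{OPT}\le N_in_i(n_i+1)/2+D_i$, where $D_i$ does not depend on $N_i$. The algorithm pays at least $N_is_i$. Choosing $N_i$ large compared with $D_i$ and the additive constant of the algorithm, we obtain
$$s_i\le\rho(i)\,\frac{n_i(n_i+1)}2+1\le\frac{M(n_i+1)}2+1 .$$

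The union of $K_1,\dots,K_k$ is a clique on $n=\sum_i n_i$ vertices. Therefore,
$$\frac{n(n+1)}2\le\sum_{i=1}^ks_i\le\frac{M(n+k)}2+k .$$
As $M\to\infty$, the quotient $n/M$ tends to $S=\sum_{i=1}^k1/\rho(i)$. Dividing by $M^2$ gives $S^2\le S$, so $S\le1$. ∎

If an algorithm has competitive ratio at most $f(k)$ for every $k$, then Lemma 10 applies to $\rho=(1+\varepsilon)f$ for all $\varepsilon>0$ and all $k$. Hence $c_f\le1$. Together with the algorithm of [1], this gives an exact characterization.

**Theorem 4.** *Let $f\ge1$ be nondecreasing. For sum coloring with an unknown number of batches, there is an algorithm whose (strict) competitive ratio on $k$ batches is at most $f(k)$ for every $k$ if and only if $\sum_{i\ge1}1/f(i)\le1$.*
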